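\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\err}{\mathfrak{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Grafting Seiberg-Witten monopoles without gluing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jabuka's grafting theorem concerns two Seiberg-Witten monopoles on a symplectic 4-manifold that concentrate along disjoint $J$-holomorphic curves. It asserts that their product lies close to a unique monopole. We give a short proof which uses neither Taubes' gluing theory nor a patched parametrix. Existence and uniqueness both follow from one a priori estimate, which comes from a divergence identity and a Liouville theorem for a scalar equation.
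\end{abstract}

\section{Introduction}

Taubes' identification of the Seiberg-Witten and Gromov invariants of a symplectic 4-manifold has two analytic halves. In \cite{T1} he proved pointwise bounds for monopoles with a large perturbation parameter $r$, and showed that the monopoles concentrate along $J$-holomorphic curves as $r\to\infty$. In \cite{T2,T3} he went back from curves to monopoles by gluing vortices along the curve.

Jabuka \cite{J} found the operation on monopoles that corresponds to the disjoint union of curves. Let $(A_i,\psi_i)$, $i=0,1$, be monopoles for the $Spin^c$-structures $W_{E_i}$, with $\psi_i=\sqrt r(\alpha_i,\beta_i)$. Their \emph{graft} is the configuration $(A,\sqrt r(\alpha,\beta))$ for $W_{E_0\otimes E_1}$ given by
\begin{equation}\label{graft}
A=A_0\otimes A_1,\qquad \alpha=\alpha_0\alpha_1,\qquad \beta=\alpha_0\beta_1+\alpha_1\beta_0 .
\end{equation}
Suppose that the zero sets of $\alpha_0$ and $\alpha_1$ stay apart, that $J$ is generic, and that no multiply covered tori occur. The main theorem of \cite{J}, Theorem 3.11 there, says that for large $r$ a fixed small $L^{1,2}$ ball about the graft contains exactly one monopole, once the gauge is fixed. The difficulty is to invert the linearized equations. In \cite{J} the operators of the two factors are inverted by adapting the linear theory of \cite{T2}, and these inverses are then patched with a third one.

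The purpose of this article is to prove the same theorem (Theorem \ref{main} below) directly. The graft solves the equations up to an error exponentially small in $\sqrt r$, so any lower bound that is polynomial in $r$ will do. We prove such a bound by contradiction. A sequence of variations violating it has a nonzero limit on $\C^2$ after rescaling. A divergence identity for $F_A^{0,2}$, together with the nondegeneracy of the curve, shows that this limit does not move the zero set of $\alpha$. It is therefore an infinitesimal complex gauge transformation, given by a bounded function, and a Liouville argument shows that this function is zero. The quadratic term is carried along at no cost, so the same bound gives uniqueness.

Apart from textbook analysis, we quote the pointwise bounds and the convergence theorem of \cite{T1}, the properties of generic $J$ from \cite{T4}, and Allard's regularity theorem. None of these says anything about the linearized Seiberg-Witten equations. No result of \cite{J}, \cite{T2} or \cite{T3} is used.

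Several ideas are borrowed. The graft and the final contraction argument are Jabuka's. The rescaled limits and the monotonicity argument of Lemma \ref{simple} follow \cite{T1}, and the uniform transversality in Lemma \ref{zeroset} is modelled on Donaldson \cite{D}. Arguing by blow-up in a weighted supremum norm is standard in concentration problems; see \cite{BdP} for vortices. So is applying a conservation law to the difference of two solutions; see \cite{DLY}. Guaraco, Marques and Neves \cite{GMN} prove an analogous uniqueness theorem for the Allen-Cahn equation, and Nguyen and Wang \cite{NW} study Allard-type regularity for abelian Higgs vortices.

Section \ref{s2} sets up the equations and derives the divergence identity. Section \ref{s3} proves the theorem. Section \ref{s4} compares the argument with that of \cite{J}.

\section{The Seiberg-Witten equations on symplectic manifolds}\label{s2}

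\subsection{The equations and a divergence identity}

Let $(X,\omega)$ be a closed symplectic 4-manifold with a compatible almost complex structure $J$, metric $g$ and canonical bundle $K$. A Hermitian line bundle $E$ determines a $Spin^c$-structure with $W_E^+=E\oplus(E\otimes K^{-1})$, where $K^{-1}=\Lambda^{0,2}$. A configuration consists of a unitary connection $A$ on $E$ and a spinor $\psi=\sqrt r\,\sigma$, where $\sigma=(\alpha,\beta)$. The Dirac operator is $\sqrt2(\db_A+\db_A^*)$; see \cite[\S1.4.3]{N}. A \emph{monopole} is a solution of Taubes' equations
\[
\db_A\alpha+\db_A^*\beta=0,\qquad i\Lambda F_A=\tfrac r4(1-|\alpha|^2+|\beta|^2),\qquad F_A^{0,2}=\tfrac r4\bar\alpha\beta .
\]
Here $\Lambda$ is contraction with $\omega$.

Put $\ep=2/\sqrt r$, and multiply $g$, $\omega$ and the 2-form $\beta$ by $\ep^{-2}$. This preserves $|\beta|$ and turns the equations into $SW(A,\sigma)=0$, where
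\[
SW(A,\sigma)=\bigl(\db_A\alpha+\db_A^*\beta,\ \ i\Lambda F_A-1+|\alpha|^2-|\beta|^2,\ \ F_A^{0,2}-\bar\alpha\beta\bigr).
\]
\emph{Norms, distances and integrals refer to the metric $\ep^{-2}g$ unless $g$ is mentioned.} This metric has bounded geometry, so local elliptic estimates are uniform in $\ep$. Throughout, $\ep$ is small, and $C$, $c$ are positive constants independent of $\ep$.

Let $\nabla$ be the diagonal part of the $Spin^c$-connection on $W_E^+$; on the summand $E$ it is $A$. Let $\Delta=\nabla^*\nabla$. The symbol $\ep^j*$ denotes contraction with a tensor, independent of the configuration, whose $k$-th derivative is $O(\ep^{j+k})$. We write $\equiv$ for equality modulo terms linear in $SW(A,\sigma)$ and $\nabla SW(A,\sigma)$, with coefficients polynomial in $\sigma$.

\begin{lemma}
Every configuration satisfies
\begin{align}
\Delta\alpha+(|\sigma|^2-1)\alpha&\equiv \ep*\nabla\beta+\ep^2*\sigma, \label{eqa}\\
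\Delta\beta+(|\sigma|^2+1)\beta&\equiv \ep*\nabla\alpha+\ep^2*\sigma, \label{eqb}\\
2F_A^{0,2}&\equiv\nabla^*\bigl(\overline{\nabla\alpha}\,\beta-\bar\alpha\nabla\beta+\ep*|\alpha|^2\bigr)
+\ep*\sigma*\nabla\beta+\ep^2*\sigma*\sigma. \label{div}
\end{align}
\end{lemma}

\begin{proof}
In the Weitzenb\"ock formula, the curvature $F_A$ contributes
\[
\bigl(-i\Lambda F_A\,\alpha+2\langle\beta,F_A^{0,2}\rangle,\ \ i\Lambda F_A\,\beta+2F_A^{0,2}\alpha\bigr)\equiv|\sigma|^2\sigma+(-\alpha,\beta).
\]
The other curvature terms have the form $\ep^2*\sigma$. The off-diagonal part of the $Spin^c$-connection is a complex-linear tensor of the form $\ep*$. This proves \eqref{eqa} and \eqref{eqb}.

Multiply \eqref{eqb} by $\bar\alpha$, multiply the conjugate of \eqref{eqa} by $\beta$, and subtract. The terms containing $|\sigma|^2$ cancel, leaving
\[
\nabla^*\bigl(\bar\alpha\nabla\beta-\overline{\nabla\alpha}\,\beta\bigr)+2\bar\alpha\beta\equiv\ep*(\bar\alpha\nabla\alpha)+\ep*\sigma*\nabla\beta+\ep^2*\sigma*\sigma .
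\]
Now substitute $\bar\alpha\beta\equiv F_A^{0,2}$ and $\bar\alpha\nabla\alpha=\partial|\alpha|^2+2i\im(\bar\alpha\,\db_A\alpha)$, with $\db_A\alpha\equiv-\db_A^*\beta$. Since $\ep*\partial|\alpha|^2=\nabla^*(\ep*|\alpha|^2)+\ep^2*|\alpha|^2$, we obtain \eqref{div}.
\end{proof}

\subsection{Bounds on monopoles}

In our units, the pointwise bounds of \cite[Sections 2--4]{T1} include the following.

\begin{theorem}[Taubes]
For fixed $E$, every monopole satisfies
\begin{gather}
|\alpha|\le1+C\ep^2,\qquad|\beta|\le C\ep,\qquad
\sqrt2\,|F_A^\pm|\le(1+C\ep)(1-|\alpha|^2)+C\ep^2,\label{bounds}\\
\bigl|1-|\alpha|^2\bigr|+|\beta|+|\nabla\alpha|\le C\exp\bigl(-c\dist(\cdot,\alpha^{-1}(0))\bigr).\label{decay}
\end{gather}
\end{theorem}

Elliptic bootstrapping in Coulomb gauge on unit balls gives the first bound below. Interior estimates for \eqref{eqb} then give the second:
\begin{equation}\label{higher}
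|\nabla^kF_A|+|\nabla^k\alpha|\le C_k,\qquad|\nabla^k\beta|\le C_k\,\ep\qquad(k\ge0).
\end{equation}

\subsection{The limiting curve and its normal operator}\label{curves}

Let $\Sigma\subset X$ be a closed embedded $J$-holomorphic curve, possibly disconnected. Denote its area form by $dS$ and fix a geodesic tubular neighborhood $\pi\colon U\to\Sigma$. Let $P$ be the bundle of real 2-forms of type $(2,0)+(0,2)$. A 2-plane is complex exactly when all forms in $P$ vanish on it.

For this paragraph use the metric $g$, and identify the fibers of $P$ along normal geodesics by parallel transport. For a small normal field $h$, define a section $\Phi(h)$ of $P|_\Sigma$ by requiring $(\exp h)^*\theta=\langle\Phi(h),\theta\rangle\,dS$ for all $\theta\in P$. Then $\Phi(h)=0$ is the equation for the graph of $h$ to be $J$-holomorphic. Its linearization $D$ at $h=0$ is, up to a bundle isomorphism, the normal Cauchy-Riemann operator of $\Sigma$. Differentiating $\int_\Sigma(\exp h)^*\theta$ gives
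\begin{equation}\label{cartan}
\int_\Sigma\iota_s\,d\theta=\int_\Sigma\langle Ds,\theta\rangle\,dS
\end{equation}
for normal fields $s$ and sections $\theta$ of $P$. We call $\Sigma$ \emph{nondegenerate} if $D$ is invertible.

As in \cite[\S2.3]{J}, we work throughout in the index zero case $E\cdot E=K\cdot E$. By \cite{T1}, along a subsequence of $r\to\infty$ the currents $\frac{i}{2\pi}F_A$ of a family of monopoles converge to a $J$-holomorphic curve with multiplicities, and the sets $\alpha^{-1}(0)$ converge to its support. This limit is the element $\Theta(A,\psi)$ of the Gromov moduli space. For $J$ in the generic set $\mathcal J_0$ of \cite{T4}, the components of such an element are disjoint, embedded and nondegenerate, and only tori can have multiplicity greater than one. So if $J\in\mathcal J_0$ and $\Theta(A,\psi)$ has no multiply covered torus, there is a nondegenerate embedded curve $\Sigma$ with
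\begin{equation}\label{conv}
\tfrac{i}{2\pi}F_A\to\Sigma\ \text{ as currents},\qquad\alpha^{-1}(0)\to\Sigma\ \text{ in Hausdorff distance for }g.
\end{equation}
We suppress the subsequence from the notation. This is harmless, because Proposition \ref{key} is proved by contradiction along a sequence.

Nondegeneracy supplies the forms against which we shall test \eqref{div}. For a conormal field $v$ on $\Sigma$, let $\hat v$ be the 3-form on $U$ obtained from $v\wedge dS$ by parallel transport along normal geodesics.

\begin{lemma}\label{test}
Let $\Sigma$ be nondegenerate and let $v$ be smooth. There are a section $\theta$ of $P$ supported in $U$ and a function $G$ on $\Sigma$ such that, on $U$,
\[
\ep|\theta|+|\nabla\theta|\le G\circ\pi,\qquad|d\theta-\hat v|\le\ep\dist(\cdot,\Sigma)\,G\circ\pi,
\qquad\text{and}\qquad\int_\Sigma G\le C\ep^{-1/2}\|v\|_{L^{4/3}} .
\]
\end{lemma}

\begin{proof}
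It suffices to treat the metric $g$, with $\ep=1$. The general case follows by applying that result to $\ep v$ and multiplying the resulting form by $\ep^{-3}$.

Solve $D^*\vartheta=v$ with $\|\vartheta\|_{L^{1,4/3}}\le C\|v\|_{L^{4/3}}$. Extend $\vartheta$ to a section $\theta_0$ of $P$ by parallel transport and a fixed cutoff. By \eqref{cartan}, at points of $\Sigma$ we have
\[
d\theta_0=v\wedge dS+\nu\wedge\lambda,
\]
where $\nu$ is the area form of the normal planes and $\lambda$ is a 1-form on $\Sigma$. The normal planes are complex, so $\theta_0$ vanishes on them. Hence $\lambda$ depends on $\vartheta$ but not on its derivatives.

To remove the term $\nu\wedge\lambda$, consider the section $\re\bigl(\partial\dist(\cdot,\Sigma)^2\wedge(\pi^*\lambda')^{1,0}\bigr)$ of $P$, for a 1-form $\lambda'$ on $\Sigma$. To first order in a unitary normal coordinate $z$, it equals $\re(\bar z\,dz\wedge\lambda'^{\,1,0})$. Its exterior derivative along $\Sigma$ is therefore $\nu\wedge(\lambda'\circ J)$. Take $\lambda'\circ J=-\lambda$, cut this section off, and add it to $\theta_0$. The resulting form $\theta$ has $d\theta=\hat v$ along $\Sigma$.

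The value $\theta(x)$ is linear in $\vartheta(\pi x)$, with fixed smooth coefficients. Likewise $(d\theta-\hat v)(x)$ is linear in the 1-jet of $\vartheta$ at $\pi x$, with fixed smooth coefficients that vanish on $\Sigma$. So $G=C(|\vartheta|+|\nabla\vartheta|)$ works.
\end{proof}

\section{The main part}\label{s3}

\subsection{The approximate solution}

The hypotheses of \cite{J} are as follows. They are in force for the rest of the section.

\begin{assumption}\label{ass}
$J\in\mathcal J_0$, and $(A_i,\psi_i)$, $i=0,1$, are monopoles for $W_{E_i}$, given for all large $r$, in the index zero case. Neither $\Theta(A_i,\psi_i)$ contains a multiply covered torus. For some $M>0$ independent of $r$,
\[
\dist_g\bigl(\alpha_0^{-1}(0),\alpha_1^{-1}(0)\bigr)\ge M .
\]
\end{assumption}

From now on $(A,\sigma)$ is the graft \eqref{graft}, $E=E_0\otimes E_1$ and $Z=\alpha^{-1}(0)$. The two limiting curves are disjoint. Their union $\Sigma$ is thus embedded and nondegenerate, and the graft satisfies \eqref{conv}. Also $E_0\cdot E_1=0$, so $E\cdot E=K\cdot E$.

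\begin{lemma}\label{approx}
The graft satisfies \eqref{bounds} and \eqref{higher}, and $|\nabla^kSW(A,\sigma)|\le C_k\exp(-c_k/\ep)$ for all $k$.
\end{lemma}

\begin{proof}
Any unit ball is at distance at least $M/(3\ep)$ from one of the two zero sets, say $\alpha_1^{-1}(0)$. Trivialize $E_1$ over the ball by $\alpha_1/|\alpha_1|$. By \eqref{decay}, the connection form of $A_1$ and the fields $\alpha_1-1$ and $\beta_1$ are exponentially small. By interpolation with \eqref{higher}, so are their derivatives. On this ball the graft is therefore exponentially close, in every $C^k$, to the monopole $(A_0,\sigma_0)$.
\end{proof}

Given $\ep\to0$ and points $x_\ep\in X$, we can now pass to a subsequence along which the grafts converge on balls about $x_\ep$, smoothly and modulo gauge. The limit, called a \emph{blow-up limit}, is a pair $(A,\alpha)$ on $\C^2$ with
\[
F_A^{0,2}=0,\qquad\db_A\alpha=0,\qquad i\Lambda F_A=1-|\alpha|^2,\qquad|\alpha|\le1 .
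\]

\subsection{The zero set of the approximate solution}

We need to know that $Z$ is a single sheet within bounded distance of $\Sigma$. This is where multiplicity one is used.

\begin{lemma}\label{simple}
Every blow-up limit satisfies
\begin{equation}\label{growth}
\int_{B_R}(1-|\alpha|^2)\le2\pi^2R^2\qquad(R>0),
\end{equation}
and its section $\alpha$ vanishes to order at most one at the origin.
\end{lemma}

\begin{proof}
We first work on $X$. On an orthonormal pair of vectors, $|F_A|$ is at most $(|F_A^+|+|F_A^-|)/\sqrt2$. By \eqref{bounds} this is at most $(1+C\ep)f$, where $f=1-|\alpha|^2+C_0\ep^2>0$ and $C_0\ge1$ is a suitable constant. Moreover $f\le i\Lambda F_A+2C_0\ep^2$ by Lemma \ref{approx}.

Let $B_t$ be the ball of radius $t$ about $x_\ep$, and put $\mathcal E(t)=\int_{B_t}(f+4C_0\ep^2)$. Fix a small $\tau>0$. For $t\le\tau/\ep$, the form $\omega$ has a primitive on $B_t$ of norm at most $\frac t2(1+C\ep t)$, and $\vol B_t\le\frac t3\vol\partial B_t$. By Stokes' theorem,
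\[
\mathcal E(t)\le\int_{B_t}iF_A\wedge\omega+6C_0\ep^2\vol B_t\le\tfrac t2(1+C\ep+C\ep t)\,\mathcal E'(t).
\]
Hence $(\log(\mathcal E/t^2))'\ge-C\ep(1+1/t)$. Since $\ep\log\ep\to0$, integration from $R$ to $\tau/\ep$ gives
\[
R^{-2}\mathcal E(R)\le\exp(C\tau+o(1))\,\tau^{-2}\ep^2\mathcal E(\tau/\ep).
\]
In the original metric, $\ep^2\mathcal E(\tau/\ep)$ is at most the mass of a ball of radius $\tau$ for the positive measure $iF_A\wedge\omega+6C_0\,d\vol_g$. By \eqref{conv}, these measures converge to $2\pi$ times the area measure of $\Sigma$, plus $6C_0\,d\vol_g$. Letting $\ep\to0$ and then $\tau\to0$ proves \eqref{growth}.

In particular the limit $\alpha$ is not identically zero. Let $k$ be its order of vanishing at the origin, and let $\mu(R)$ be the mean of $\log|\alpha|$ over $\partial B_R$. By the Poincar\'e-Lelong formula, $-\Delta\log|\alpha|$ is $2\pi$ times the area measure of the zero divisor, minus $1-|\alpha|^2$. By Lelong's inequality, the divisor has area at least $k\pi R^2$ in $B_R$. (For both facts see \cite[Chapter 3, \S2]{GH}.) Thus
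\[
2\pi^2R^3\mu'(R)\ge2\pi^2(k-1)R^2 .
\]
Since $\mu\le0$, this forces $k\le1$.
\end{proof}

We use Allard's theorem \cite{A} in the following standard form.

\begin{theorem}[Allard]\label{allard}
Let $Z_n$ and $\Sigma$ be smooth closed embedded surfaces in $(X,g)$. Suppose that the $Z_n$ have uniformly bounded mean curvature, that $Z_n\to\Sigma$ in Hausdorff distance, and that their areas converge to the area of $\Sigma$. Then, for large $n$, $Z_n$ is the graph of a normal field $h_n$ on $\Sigma$, and $h_n\to0$ in $C^1$.
\end{theorem}

Indeed, by the monotonicity formula \cite[\S17]{S}, any limit of the area measures has density at least one along $\Sigma$. Having the same total mass, it is the area measure of $\Sigma$. Then \cite[Theorem 24.2]{S} applies near each point of $\Sigma$, after an isometric embedding of $X$ in Euclidean space.

\begin{lemma}\label{zeroset}
The graft satisfies $|\alpha|+|\nabla\alpha|\ge c$ and $|\alpha|\ge c\min(1,\dist(\cdot,Z))$. The set $Z$ is the graph of a normal field $h$ on $\Sigma$ which, in the metric $g$, satisfies $\|h\|_{C^1}\to0$ and $|h|\le C\ep$.
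\end{lemma}

\begin{proof}
If the first inequality failed, some blow-up limit would vanish to order at least two, contradicting Lemma \ref{simple}. By Lemma \ref{approx},
\begin{equation}\label{almost}
|\db_A\alpha|+|\nabla\db_A\alpha|\le C\ep .
\end{equation}
So wherever $|\alpha|$ is small, $\nabla\alpha$ is nearly complex linear and has a uniformly bounded right inverse. Descending the gradient of $|\alpha|$ proves the second inequality.

It also follows that $Z$ is smooth, and that each tangent plane has an oriented orthonormal basis $e_1,e_2$ with $e_2=Je_1+O(\ep)$. On $Z$ the Hessian $\nabla^2\alpha$ is symmetric, because $\alpha=0$ there. By \eqref{almost} it is complex linear in its second argument up to $O(\ep)$, and hence in both arguments. The mean curvature vector $H$ of $Z$ therefore satisfies
\[
\nabla_H\alpha=-\nabla^2_{e_1,e_1}\alpha-\nabla^2_{e_2,e_2}\alpha=O(\ep).
\]
So $|H|\le C\ep$, which says that $Z$ has bounded mean curvature for $g$.

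Now use the metric $g$. Both $Z$ and $\Sigma$ are Poincar\'e dual to $c_1(E)$, so the area of $Z$ is $(1+O(\ep))\int_Z\omega=(1+O(\ep))\int_\Sigma\omega$. By Theorem \ref{allard}, $Z$ is the graph of some $h$ with $\|h\|_{C^1}\to0$. Its tangent planes are within $O(\ep)$ of complex lines, so $|\Phi(h)|\le C\ep$. Since $|\Phi(h)-Dh|\le C(|h|+|\nabla h|)^2$ and $D$ is invertible,
\[
\|h\|_{L^{1,4}}\le C\|Dh\|_{L^4}\le C\ep+o(1)\|h\|_{L^{1,4}} .
\]
The embedding $L^{1,4}(\Sigma)\subset C^0(\Sigma)$ gives $|h|\le C\ep$.
\end{proof}

\subsection{The a priori estimate at the graft}

A variation of $(A,\sigma)$ is a pair $\xi=(b,\varphi)$, where $b$ is an imaginary 1-form and $\varphi=(\phi,\chi)$ is a section of $W_E^+$. We impose the usual gauge condition
\begin{equation}\label{gauge}
d^*b-i\kappa\im\langle\varphi,\sigma\rangle=0 .
\end{equation}
Here $\kappa>0$ is any fixed constant, and the Hermitian product is linear in its first argument. For one value of $\kappa$, this is the first component of the linearized operator of \cite{J}. Write the gauge-fixed equations as $\mathcal F(\xi)=0$, where
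\[
\mathcal F(\xi)=\bigl(SW(A+b,\sigma+\varphi),\ d^*b-i\kappa\im\langle\varphi,\sigma\rangle\bigr)=\err+L\xi+Q(\xi,\xi).
\]
The error $\err$ is exponentially small by Lemma \ref{approx}. The operator $L$ is elliptic, of index $E\cdot E-K\cdot E=0$. The map $Q$ is pointwise, symmetric and bilinear. In Coulomb gauge on unit balls, the coefficients of $L$ and $Q$ are bounded with all derivatives. Let $\|\cdot\|_{[k]}$ denote the $C^{k,1/2}$ norm.

\begin{proposition}\label{key}
There is an $\eta>0$ such that, for all small $\ep$ and all $\xi$ with $\|\xi\|_{[2]}\le\eta$,
\[
\|\xi\|_{[2]}\le\ep^{-6}\,\|L\xi+Q(\xi,\xi)\|_{[1]} .
\]
\end{proposition}

\begin{proof}
Otherwise there is a sequence $\ep\to0$ with variations $\xi\ne0$ such that $\|\xi\|_{[2]}\to0$ and $y=L\xi+Q(\xi,\xi)$ satisfies $\|y\|_{[1]}\le\ep^6\|\xi\|_{[2]}$.

\medskip\noindent\textbf{a) A weight.}
Fix a smooth function on $X$ which equals $\dist_g(\cdot,\Sigma)^2$ near $\Sigma$ and is positive elsewhere, and write it as $\ep^2\rho^2$ with $\rho\ge0$. Then $|\nabla\rho^2|\le C\rho$ and $|\nabla^2\rho^2|\le C$. For a large fixed $C_1$, the weight $w=(C_1+\rho^2)^{-2}$ therefore satisfies
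\[
|\Delta w|\le\tfrac12w,\qquad|\nabla\log w|\le\frac{C}{1+\rho},\qquad w\ge c\,\ep^4 .
\]
Let $m=\max|\xi|/w$. Apply the Schauder estimates to the linear operator $L+Q(\xi,\cdot)$. They give $\|\xi\|_{[2]}\le C(m+\|y\|_{[1]})$, so $\|y\|_{[1]}\le C\ep^6m$. Hence, for every $x$,
\begin{equation}\label{local}
\|y\|_{[1]}\le C\ep^2m\,w(x),\qquad\|\xi\|_{C^{2,1/2}(B_1(x))}\le Cm\,w(x).
\end{equation}

We shall evaluate \eqref{eqb} and \eqref{div} at $(A+b,\sigma+\varphi)$ and at $(A,\sigma)$, and subtract. The two values of $SW$ are components of $\err+y$ and of $\err$. So the terms hidden in $\equiv$ contribute $O(\ep^2mw)$ to the difference.

\medskip\noindent\textbf{b) The component $\chi$ is small.}
Since $\beta=O(\ep)$ in $C^2$, the difference of the two equations \eqref{eqb} reads
\[
\Delta_{A+b}\,\chi+(1+|\sigma+\varphi|^2)\chi=O(\ep mw).
\]
By Kato's inequality, $\Delta|\chi|+|\chi|\le C\ep mw$ wherever $\chi\ne0$. At a positive maximum of $|\chi|/w$ we have $\Delta|\chi|\ge(|\chi|/w)\Delta w\ge-\frac12|\chi|$. Thus $|\chi|\le C\ep mw$ everywhere, and interior estimates give
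\begin{equation}\label{chi}
|\chi|+|\nabla\chi|\le C\ep mw .
\end{equation}

\medskip\noindent\textbf{c) The normal averages of $b$ are small.}
In \eqref{div}, each term under the divergence has a factor $\beta$, $\nabla\beta$ or $\ep$. Each remaining term has a factor $\ep\nabla\beta$ or $\ep^2$. By \eqref{higher}, \eqref{local} and \eqref{chi}, the difference of the two identities is
\[
(db)^{0,2}=\nabla^*V+W,\qquad|V|\le C\ep mw,\quad|W|\le C\ep^2mw .
\]
For any section $\theta$ of $P$, it follows that
\[
\Bigl|\int_Xb\wedge d\theta\Bigr|=\Bigl|\int_Xdb\wedge\theta\Bigr|\le C\ep m\int_Xw\,(|\nabla\theta|+\ep|\theta|).
\]
Take $\theta$ from Lemma \ref{test}. The integral of $(1+\rho)w$ over each fiber of $\pi$ is bounded, so
\begin{equation}\label{avg}
\Bigl|\int_Ub\wedge\hat v\Bigr|\le C\ep m\int_U(1+\rho)\,w\,(G\circ\pi)\le C\ep^{1/2}m\,\|v\|_{L^{4/3}}
\end{equation}
for every conormal field $v$.

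\medskip\noindent\textbf{d) The limit.}
Take a blow-up limit $(A,\alpha)$ at points $x_\ep$ where $|\xi|=mw$. By \eqref{local} and \eqref{chi}, a subsequence of $\xi/(m\,w(x_\ep))$ converges in $C^2_{\rm loc}$ to a nonzero limit $(b,\phi,0)$, which satisfies
\begin{equation}\label{limit}
\db_A\phi+b^{0,1}\alpha=0,\qquad i\Lambda\,db+2\re(\bar\alpha\phi)=0,\qquad d^*b=i\kappa\im(\bar\alpha\phi).
\end{equation}
Put $u=-\phi/\alpha$. The first equation says that $\db u=b^{0,1}$ wherever $\alpha\ne0$. We claim that $u$ extends to a bounded smooth function on $\C^2$.

Suppose first that $\rho(x_\ep)\to\infty$. Then $w/w(x_\ep)\to1$ on bounded sets, so $|\phi|\le1$. Also $|\alpha|\ge c$ by Lemma \ref{zeroset}, and the claim follows.

Otherwise we may assume that $\rho(x_\ep)$ is bounded. Use Fermi coordinates about $\pi(x_\ep)$. They become complex coordinates $(z,\zeta)$ in the limit, with $\Sigma=\{z=0\}$. By Lemma \ref{zeroset}, $Z$ is a graph of bounded height whose slope tends to zero, so it converges to a line $\{z=z_0\}$. The limit $\alpha$ vanishes on this line, and
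\[
|\alpha|\ge c\min(1,|z-z_0|),\qquad|b|+|\phi|+|\nabla\phi|\le C(1+|z|)^{-4}.
\]
Apply \eqref{avg} to $v=v_1(\zeta)\,d\re z+v_2(\zeta)\,d\im z$, with fixed compactly supported $v_1$ and $v_2$. Dominated convergence shows that
\[
\int_{\C\times\{\zeta\}}b\wedge dz=0\qquad\text{for every }\zeta .
\]
On this fiber, $b\wedge dz=d(u\,dz)$ away from $z_0$, and $u=O(|z|^{-4})$ at infinity. By Stokes' theorem, the integral equals $2\pi i\,\phi/\partial_z\alpha$ evaluated at $(z_0,\zeta)$. So $\phi$ vanishes on the line, and $u$ is bounded. As the line has real codimension two, $\db u=b^{0,1}$ holds across it in the sense of distributions. Hence $u$ is smooth, which proves the claim.

\medskip\noindent\textbf{e) The Liouville argument.}
Write $u=u_1+iu_2$. Then $\phi=-u\alpha$ and $b=(\db-\partial)u_1+i\,du_2$. The last two equations in \eqref{limit} become
\[
\Delta u_1+2|\alpha|^2u_1=0,\qquad\Delta u_2+\kappa|\alpha|^2u_2=0 .
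\]
Thus $-\Delta(u_j^2)\ge c|\alpha|^2u_j^2$, so $u_j^2$ is a bounded subharmonic function on $\mathbb R^4$. Integrating this inequality against a cutoff at scale $R$ gives $\int_{B_R}|\alpha|^2u_j^2\le CR^2$. Adding \eqref{growth}, we get $\int_{B_R}u_j^2\le CR^2$. The mean value inequality now forces $u_j=0$. So $(b,\phi)=0$, a contradiction.
\end{proof}

\subsection{From the graft to an exact solution}

In the original units, the variation $\xi=(b,\varphi)$ is $(a',\psi')=(b,\sqrt r\,\varphi)$. Let $\|(a',\psi')\|_{1,2}$ be its $L^{1,2}$ norm, taken with the metric $g$ and the connection $A$.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, let $(A,\psi)$ be the graft \eqref{graft}. There is a $\delta_0>0$ with the following property. For each $\delta\in(0,\delta_0]$ there is an $r_\delta$ such that, for all $r\ge r_\delta$, exactly one pair $(a',\psi')$ with
\[
\|(a',\psi')\|_{1,2}\le\delta
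\]
satisfies the gauge condition \eqref{gauge} and makes $(A+a',\psi+\psi')$ a monopole. Its norm is $O(\exp(-c\sqrt r))$.
\end{theorem}

\begin{proof}
\emph{Existence.} Apply Proposition \ref{key} to $t\xi$ and let $t\to0$. This gives $\|\xi\|_{[2]}\le\ep^{-6}\|L\xi\|_{[1]}$. Since $L$ has index zero, it is invertible. As $\err$ is exponentially small, the map
\[
\xi\mapsto-L^{-1}\bigl(\err+Q(\xi,\xi)\bigr)
\]
is a contraction of the ball $\|\xi\|_{[2]}\le2\ep^{-6}\|\err\|_{[1]}$. Its fixed point $\xi_*$ solves $\mathcal F(\xi_*)=0$ and is exponentially small. Returning to the metric $g$ costs only a power of $\ep$, so the corresponding pair has $L^{1,2}$ norm $O(\exp(-c\sqrt r))$.

\emph{Uniqueness.} Suppose that $\mathcal F(\xi)=0$ and $\|(a',\psi')\|_{1,2}\le\delta$. The $L^4$ norm of $\xi$ in the rescaled metric is comparable to that of $(a',\psi')$ in the metric $g$. So $\|\xi\|_{L^4}\le C\delta$, by the Kato and Sobolev inequalities.

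The usual small energy regularity argument now applies on unit balls. The operator $Q(\xi,\cdot)\colon L^{1,p}\to L^p$ has norm $O(\delta)$ for $p=2,3$. For small $\delta_0$ it can be absorbed, by a Neumann series, in the interior estimates for the equation $L\xi+Q(\xi,\xi)=-\err$. This bounds $\xi$ locally in $L^{1,3}\subset L^{12}$. The equation then bounds it in $L^{1,6}\subset C^{0,1/3}$, and the Schauder estimates give
\[
\|\xi\|_{[2]}\le C(\delta+\|\err\|_{[1]}).
\]

If $\delta_0$ and $\ep$ are small, Proposition \ref{key} therefore applies to $\xi'=\xi-\xi_*$. Subtracting the equations for $\xi$ and $\xi_*$ gives $L\xi'+Q(\xi',\xi')=-2Q(\xi_*,\xi')$, so
\[
\|\xi'\|_{[2]}\le C\ep^{-6}\|\xi_*\|_{[2]}\,\|\xi'\|_{[2]} .
\]
Since $\xi_*$ is exponentially small, $\xi'=0$.
\end{proof}

\begin{remark}
Some gauge condition is needed for uniqueness, and \eqref{gauge} is the one built into the proof in \cite{J}. If it is dropped, then, after shrinking $\delta_0$, every monopole in the ball is gauge equivalent to the one just constructed. To see this, put $\mathcal H=\Delta+\kappa|\sigma|^2$. The transform of $(A+b,\sigma+\varphi)$ by $e^{if}$ satisfies \eqref{gauge} when
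\[
\mathcal Hf=-i\,d^*b-\kappa\im\langle\varphi,\sigma\rangle+\kappa|\sigma|^2(f-\sin f)-\kappa\im\langle(e^{if}-1)\varphi,\sigma\rangle .
\]
Lemma \ref{zeroset} and the Poincar\'e inequality on unit balls give $\int f\,\mathcal Hf\ge c\int f^2$. Applied to $f^2$, this gives $\int f^3\,\mathcal Hf\ge c\int f^4$. So $\mathcal H^{-1}$ is uniformly bounded from both $L^2$ and $L^4$ to $L^{1,4}$.

The first two terms on the right are $O(\delta)$ in $L^2$ and $L^4$ respectively. The last two vanish at $f=0$, and have Lipschitz constant $O(\delta)$ from the ball $\|f\|_{L^4}\le C\delta$ to $L^2$. Contraction gives a solution $f\in L^{2,2}$ with $\|f\|_{L^{1,4}}\le C\delta$. The transformed variation lies in $L^{1,2}$ and has $L^4$ norm $O(\delta)$, which is all that the uniqueness proof used.
\end{remark}

\section{Comparison with the gluing proof}\label{s4}

The proof in \cite{J} aims at a bound independent of $r$ for the inverse of $L$, as a map from $L^2$ to $L^{1,2}$. It first treats the operators of the two factors, using Lemma 4.11 of \cite{T2} and a modified form of Lemma 6.7 there. These lemmas rest on Taubes' analysis of families of vortices along the curve, and the second concerns the monopoles produced by his gluing map. The proof then brings in the operator of the anticanonical monopole. It combines the three inverses through nested cutoffs and a coupled system, which is solved by a separate fixed point argument.

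Here all of that is replaced by Sections 3.2 and 3.3. No model solution is built along $\Sigma$, and no property of the vortex moduli space or of its deformation theory is needed. The two factors enter only through Lemma \ref{approx} and the convergence \eqref{conv}, so there is nothing to patch. The link between $L$ and the normal operator $D$ is the single integration by parts that leads to \eqref{avg}.

We neither use nor assert the $r$-independent bound of \cite{J}. The exponentially small error makes it unnecessary for existence, and the quadratic term in Proposition \ref{key} makes it unnecessary for uniqueness. As in \cite{J}, multiply covered tori are excluded: for them the constant in \eqref{growth} would be too large to force simple zeros.

\end{document}
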